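# Cluster algebras of higher Teichmüller spaces: punctures and a single marked point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple complex group and $S$ a marked surface with boundary, with punctures allowed. We determine the upper cluster algebra $\mathscr U$ of the Fock–Goncharov space $\mathcal A_{G,S}$ and show that it is finitely generated. If $S$ is not a punctured monogon, we show that the cluster algebra $\mathscr A$ is finitely generated and that $\mathscr U$ is its normalization. For these surfaces we prove $\mathscr A=\mathscr U$ when $G$ is classical, and for every $G$ when there are no punctures. This settles the case of one marked point, which Ishibashi, Oya and Shen left open.

## 1. Introduction

Let $G$ be a simply connected simple complex algebraic group. Let $S$ be a compact connected oriented surface with nonempty boundary, with finitely many *marked points* on the boundary (at least one on each component) and $n\ge0$ interior *punctures*. A *monogon* is a disc with one marked point. We always exclude the unpunctured monogon, the unpunctured bigon and the once-punctured monogon. Then $S$ has a *good* ideal triangulation, meaning one without self-folded triangles.

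Let $X=X_S$ be the open part of $\mathcal A_{G,S}$ on which the two flags of every boundary interval are in generic position. Its cluster structure defines a cluster algebra and an upper cluster algebra $\mathscr A\subseteq\mathscr U\subset\mathbb C(X)$. We work over $\mathbb C$ and invert the frozen variables.

### Previous results

The cluster structure was constructed by Fock and Goncharov [FG] in type $A$, by Le [Le] for classical groups, and by Goncharov and Shen [GS2] for all $G$. These are birational statements. On the Poisson side, the ring of regular functions was identified by Shen [Sh]. For $\mathscr A$ and $\mathscr U$ the best results I know are the following.

* For unpunctured $S$, Ishibashi, Oya and Shen [IOS] proved $\mathscr U=\mathcal O(X)$. They proved $\mathscr A=\mathscr U$ if, in addition, $S$ has at least two marked points and $G$ is not of type $E_8,F_4,G_2$. Oya [Oy] and Desmet and Dey [DD] removed the restriction on the type.
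* For $SL_2$, equality is known more widely by Muller [Mu] and, for one marked point, by Canakci, Lee and Schiffler [CLS]. The extension of [CLS] to all $G$ is stated as an expectation in [IOS].
* With punctures, $\mathscr U$ differs from $\mathcal O(X)$ [GS1, Prop. 3.17]. For $SL_2$ and closed punctured surfaces, $\mathscr U$ was described by Li [Li]. In that setting $\mathscr A\ne\mathscr U$ in positive genus [MW], so a boundary is needed.

### New results

At a puncture $p$, the flag $A_p=gU$ is fixed by the monodromy $u_p$. This gives potentials $\mathcal W_{p,i}=\chi_i(g^{-1}u_pg)$. Goncharov and Shen defined a birational action of $W^n$ on $X$, in which the reflection $s_i$ at $p$ sends $A_p$ to $A_p\,\alpha_i^\vee(\mathcal W_{p,i})$.

Let $Y$ be the affine variety obtained from $X$ by forgetting the flags at the punctures, keeping the $u_p$ unipotent. Rescaling these flags grades $\mathscr A$ and $\mathscr U$ by $n$-tuples of weights. Write $\mathscr A_0,\mathscr U_0$ for the parts of weight zero.

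**Theorem 1.** *For all $G$ and $S$,*
$$\mathscr U=\bigcap_{w\in W^n}w^*\mathcal O(X).$$
*This algebra is generated by $\mathcal O(Y)$ and the $W^n$-translates of the coordinates of the flags $A_p$. In particular, it is finitely generated.*

**Theorem 2.** *Suppose that $S$ is not a punctured monogon.*

1. *For every $G$, $\mathscr A_0=\mathscr U_0=\mathcal O(Y)$. In particular, $\mathscr A=\mathscr U=\mathcal O(X)$ for every unpunctured $S$, including those with one marked point.*
2. *For every $G$, the algebra $\mathscr A$ is finitely generated and $\mathscr U$ is its normalization.*
3. *If $G$ has type $A$, $B$, $C$ or $D$, then $\mathscr A=\mathscr U$.*

I do not decide whether $\mathscr A=\mathscr U$ for exceptional groups in the presence of punctures, or for punctured monogons. Ishibashi and Oya [IO] mention work in preparation comparing $\mathscr U$ with $\mathcal O(\mathcal A_{G,S})$, which may overlap with Theorem 1.

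The proof has two main steps. We show that $Y\to\operatorname{Spec}\mathscr A_0$ is a local isomorphism, and then use valuations to show that it is finite. The second step iterates the braid group action at the boundary. If a certain monodromy in a Levi subgroup were unbounded, the local system would commute with a torus, and this contradicts the relation in $\pi_1(S)$.

## 2. Conventions and quoted results

### Flags

Fix $B=HU$, with Weyl group $W$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$ for $i\in I$. We use the root subgroups $x_i$, the corresponding characters $\chi_i:U\to\mathbb C$, and the standard lifts $\bar w$. Put $c_{ji}=\langle\alpha_i,\alpha_j^\vee\rangle$, $\lambda^*=-w_0\lambda$ and $w^*=w_0ww_0$. Let $W^*$ be the group of elements with $w=w^*$. Each element of $W^*$ is a length-additive product of longest elements $w_J$, where the $J\subseteq I$ are $*$-orbits.

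A *flag* is a point $gU\in G/U$. Its *coordinates* are the linear coordinates of the vectors $gv_{\varpi_i}\in V_{\varpi_i}$. They generate $\mathcal O(G/U)$. Put
$$\Delta_i(gU,g'U)=\Delta_{\varpi_i,\varpi_i}(\bar w_0^{-1}g^{-1}g').$$
A pair of flags is *generic* if all $\Delta_i$ are nonzero on it. It can then be written uniquely as
$$(A,A')=(gU,\ g\bar w_0hU),\qquad g\in G,\ h\in H,$$
and $\Delta_i(A,A')=h^{\varpi_i}$. We call $g$ its *frame*. The generic pairs form a principal open subset of $(\operatorname{Spec}\mathcal O(G/U))^2$ isomorphic to $G\times H$. Hence:

**(F)** The matrix coefficients of the frame are polynomials in the coordinates of $A,A'$ and the $\Delta_i(A,A')^{-1}$.

Write a weight as $\nu=\nu_+-\nu_-$, with $\nu_\pm$ dominant and of disjoint supports. The *interpolating flags* of a generic pair are
$$(A,A')_w=g\bar wh_wU,\qquad h_w^{\varpi_j}=h^{((w\varpi_j)_-)^*}.$$
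For $\nu=w\varpi_j$, the function $\Delta_j(C,(A,A')_w)$ has weights
$$\nu_+\text{ at }A,\qquad \nu_-^*\text{ at }A',\qquad\varpi_j^*\text{ at }C.\tag{2.1}$$

A nonvanishing vector field on $S$ turns twisted local systems into ordinary ones. This inserts powers of the central element $\bar w_0^2$ in flags and peripheral monodromies. These factors only change signs of homogeneous functions, and we suppress them.

### Seeds

We recall the seeds of [GS2]; see also [IOS, §4]. We record an exchange matrix by the ratios $\hat y$ of the two monomials in each exchange relation.

An *elementary triangle* of type $i$ is a triple $(C;A,A')$ with $(A,A')=(gU,g\bar s_i\alpha_i^\vee(b)U)$. Its variables are $b$, $a_j=\Delta_j(C,A)$ and $a'_j=\Delta_j(C,A')$, where $a_j'=a_j$ for $j\ne i$. Put
$$\tau=\frac{b\prod_{j\ne i}a_j^{-c_{ji}}}{a_ia_i'},\qquad \eta_j=\prod_ka_k^{-c_{kj}/2},\qquad\eta'_j=\prod_k(a'_k)^{-c_{kj}/2}.$$
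Its elementary quiver contributes the factors
$$\eta_i/\tau,\qquad\tau/\eta_i',\qquad\eta_j/\eta_j',\qquad a_i/a_i'$$
to the $\hat y$ of $a_i$, of $a_i'$, of $a_j$ ($j\neq i$) and of $b$, respectively. Amalgamation multiplies contributions.

A *fan* is a sequence of adjacent elementary triangles with a common apex $C$. In a fan the inner $\eta$'s cancel. Moreover, rescaling $A,A'$ by $t,t'\in H$, in a way that keeps the triangle elementary, multiplies $b$ by $t^{\alpha_i-\varpi_i}t'^{\varpi_i}$ and so leaves $\tau$ unchanged. Therefore:

**(R)** The contributions of a fan to the $\hat y$ of its variables $\Delta_j(C,\cdot)$ do not change when the inner flags of its base are rescaled.

Choose an apex $C$ of a triangle and a reduced word for $w_0$. The interpolating flags of the base, taken along the prefixes of the word, form a chain that cuts the triangle into a fan. The parameter $b$ of a step is a base variable when the step crosses the wall of a simple root, and is $1$ otherwise. The seed of the triangle is this fan, together with half-arrows among the base variables that depend only on the word. The seed of a good triangulation is the amalgamation of the seeds of its triangles.

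We use the following results.

**(Q1)** [GS2]

* (a) A change of apex or word in a triangle is a sequence of mutations at its interior variables.
* (b) A shuffle of the chains on two opposite sides of a quadrilateral cuts it into elementary triangles. Interchanging two adjacent ones based on opposite sides either preserves the seed or is one mutation, at the variable interior to their union.
* (c) All seeds of good triangulations are mutation equivalent. Cluster variables are homogeneous under rescaling of flags. The mapping class group and $W^n$ act by cluster transformations.

**(Q2)** [IOS, Thm. 4.3] For unpunctured $\Sigma$ we have $\mathscr U(\Sigma)=\mathcal O(X_\Sigma)$.

**(Q3)** [GLS, GY] For $v\in W$, the ring $\mathcal O(U\cap vU^-v^{-1})$ is generated by the cluster variables of its standard seed, with frozen variables included but not inverted. This seed consists of the minors $\Delta_{\varpi_{i_k},\,s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$ for a reduced word of $v$. Its exchange relations are those of a fan in which all $b$'s and all variables on the first side equal $1$.

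**(Q4)** [Br] Let $\mathcal N\subset G$ be the unipotent variety and $\widetilde{\mathcal N}=\{(u,A)\in G\times G/U: uA=A\}$. For dominant $\lambda$, the weight space $\mathcal O(\widetilde{\mathcal N})_\lambda$ is generated over $\mathcal O(\mathcal N)$ by $\mathcal O(G/U)_\lambda$. Equivalently, the sections of a dominant line bundle on $T^*(G/B)$ are generated in degree zero.

## 3. Subsurfaces and triangles

An *embedded subsurface* is a connected unpunctured marked surface $\Sigma$ with a map to $S$ that is injective on the interior. Marked points must go to marked points or punctures, and sides to ideal arcs or boundary intervals. We require that some side $E$ goes to a boundary interval.

**Lemma 3.1.**

1. *The cluster variables of an unpunctured surface $\Sigma$ are regular without any genericity condition on its sides.*
2. *If $\Sigma$ is embedded in $S$, they pull back to elements of $\mathscr A$.*
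3. *Let $f$ be a Laurent monomial in a cluster of such a $\Sigma$. If $f$ is regular wherever the pair on $E$ is generic, then $f$ pulls back to an element of $\mathscr A$.*

*Proof.* (1) Glue a new triangle to every side to obtain $\Sigma'$. Cluster variables of $\Sigma$ are cluster variables of $\Sigma'$, so they are regular on $X_{\Sigma'}$ by (Q2). Restriction from $X_{\Sigma'}$ to $\mathcal A_{G,\Sigma}$ is smooth and surjective, which gives the claim.

(2) Complete the sides of $\Sigma$ to an ideal triangulation of $S$. If a side is the enclosing loop of a self-folded triangle, attach that triangle, cut along its radius, to $\Sigma$. This only enlarges the set of cluster variables. Now flip all enclosing loops. The result is a good triangulation in which $\Sigma$ is a union of triangles.

The mutable variables of $\Sigma$ and their $\hat y$ pull back to those of $S$, although some side variables may become identified. By the separation formula [FZ], a cluster variable is $\mathbf x^gF(\hat y)$, normalized to be a polynomial in the side variables that is divisible by none of them. Identifying side variables can only create common factors. So the pullback is a cluster variable of $S$ times a monomial with nonnegative exponents.

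(3) Glue a new triangle to every side except $E$ to obtain $\Sigma'$. By (Q2), $f\in\mathscr U(\Sigma')$. A variable that is mutable in $\Sigma'$ cannot have a negative exponent in $f$, since mutating it would put a binomial in the denominator. Thus only the variables on $E$ can have negative exponents. Apply (2). ∎

**Lemma 3.2.** *Consider triples $(C;A,A')$ with $(A,A')$ generic. Let $\mathscr T$ be the algebra generated by all cluster variables of the triangle, frozen ones included, and the $\Delta_i(A,A')^{-1}$. Take the coordinates of $C$ in the frame of $(A,A')$.*

1. *These coordinates are integral over $\mathscr T$.*
2. *For each triple there is $f\in\mathscr T$, nonzero at that triple, such that the coordinates lie in $\mathscr T[f^{-1}]$.*

*Proof.* Write $A_w=(A,A')_w$. Every $w$ is a prefix of a reduced word for $w_0$, so every $\Delta_j(C,A_w)$ is a cluster variable. Up to units of $\mathscr T$, these are the coordinates of $C$ of extremal weight.

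(1) By the Bruhat decomposition, every vector in $G\cdot v_{\varpi_j}$ has a nonzero extremal coordinate. So on the cone $\operatorname{Spec}\mathcal O(G/U)\subset\bigoplus_jV_{\varpi_j}$, the extremal coordinates vanish simultaneously only at the origin. By graded Nakayama, $\mathcal O(G/U)$ is finite over the algebra they generate.

(2) Again by the Bruhat decomposition, $(C,A_w)$ is generic at the given triple for some $w$. Put $f=\prod_j\Delta_j(C,A_w)$. Rescaling $C$ and $A'$ identifies $\{f\ne0\}$ with $H^2\times Z$, where $Z$ is defined by
$$\Delta_j(A,A')=\Delta_j(C,A_w)=1\qquad(j\in I).$$

Put $v=w^{-1}w_0$ and $U(v)=U\cap vU^-v^{-1}$. On $Z$, normalize $C=\bar w_0^{-1}U$ and $A_w=U$. Then $A'=u_1\bar vU$ and $A=u_2\bar w^{-1}U$ for unique $u_1\in U(v)$ and $u_2\in U(w^{-1})$. All pairs $(u_1,u_2)$ occur, because $\ell(w)+\ell(v)=\ell(w_0)$. Thus $Z=U(v)\times U(w^{-1})$.

Choose a word passing through $w$. On $Z$ its fan splits into two fans. They are the seeds of (Q3) for the two factors, up to reversing arrows and applying $x_i(t)\mapsto x_i(-t)$ on the second factor. So the restrictions of the cluster variables generate $\mathcal O(Z)$.

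By homogeneity, a cluster variable equals its restriction to $Z$ times a Laurent monomial in the $\Delta_j(A,A')$ and $\Delta_j(C,A_w)$. Hence $\mathscr T[f^{-1}]=\mathcal O(H^2\times Z)$. ∎

Call a flag *visible* from a boundary interval $E$ if it is transported to $E$ from a marked point or puncture along a simple arc. Such a flag is either an endpoint of $E$ or the apex of an embedded triangle with base $E$. Lemmas 3.1 and 3.2 therefore apply to its coordinates in the frame of $E$. If the flag comes from a boundary marked point, the image of $\mathscr T$ lies in $\mathscr A_0$.

## 4. Moving the boundary flags

Let $\beta$ be a boundary component with $d$ marked points, and let $(A_k)_{k\in\mathbb Z}$ be the flags along a lift of $\beta$. Take $w\in W$, with $w\in W^*$ if $d$ is odd. Define $T_w$ by replacing $A_k$ with $(A_k,A_{k+1})_w$ for even $k$, and with $(A_k,A_{k+1})_{w^*}$ for odd $k$. All other data stay the same.

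Consecutive new flags are joined by the tail of one old chain followed by the head of the next. They are generic, because the product $(w^{-1}w_0)w^*=w_0$ is length-additive. In such a joined chain, the steps carrying frozen variables correspond to the coroots $\pm w^{-1}\alpha_l^\vee$, or their images under $*$, and these form a basis. So the frozen variables undergo an invertible monomial substitution, and the old flags can be recovered from the new ones. Thus $T_w$ is an automorphism of $X$ and of $Y$.

If $w=w'w''$ is length-additive, then $T_w$ agrees with $T_{w''}\circ T_{w'}$ up to rescaling flags by monomials in frozen variables.

When $d=1$, let $\delta$ be the boundary monodromy, so that $\delta A_k=A_{k+1}$. In the frame of $(A_0,A_1)$ it has the form
$$\delta=\bar w_0hu,\qquad u\in U.\tag{4.1}$$

Part (1) of the next lemma is the braid group action of [GS2]. We include a proof because part (2) needs the intermediate seeds.

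**Lemma 4.1.** *Assume that $d=1$, or that $S$ has a marked point or puncture outside $\beta$.*

1. *$T_w^*$ permutes the mutable cluster variables up to Laurent monomials in frozen variables. In particular, it preserves $\mathscr A$ and $\mathscr A_0$.*
2. *If $d=1$ and $i\ne i^*$, then $\chi_i(u)\in\mathscr A_0$.*

*Proof.* For (1) it suffices to treat $w=w_J$, where $J$ is a single node if $d$ is even and a $*$-orbit if $d$ is odd. If $J=I$, then $T_w$ is a mapping class. So assume $J\ne I$. Then $w^{-1}w_0$ involves every simple reflection, because no $\varpi_j+\varpi_j^*$ lies in the span of the $\alpha_l$, $l\in J$.

Choose a good triangulation. If $d\ge2$, choose it so that the intervals of $\beta$ are the bases of $d$ triangles with a common apex outside $\beta$. In the triangle based on an interval of $\beta$, use a word passing through $w$ or $w^*$, as appropriate. This cuts the triangle into an initial fan $\sigma$ and a remaining *truncated triangle*.

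*Sliding.* Let $\sigma$ have base $A\to\dots\to A'$, where $A$ is the old flag at the marked point $m$ and $A'$ is the new one. We move $\sigma$ through the successive corners at $m$.

Suppose $\sigma$ has apex $C$ and the next triangle is $(A,C,D)$. By (Q1a), give that triangle the apex $A$. A truncated triangle can be crossed only at its apex, so it needs no such change. By (Q1b), a sequence of mutations now replaces these two pieces by the triangle $(A',C,D)$ and the fan with apex $D$ over the same base as $\sigma$.

These are mutations of the seed of $S$, because no two variables of the union of the two pieces are identified in $S$. Indeed, the sides of a triangle are distinct edges, and the word of every triangle, truncated or not, contains every letter. Loops cause no difficulty: at each end of an edge, other than the end occupied by $\sigma$, the two adjacent corners carry the same flag.

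At the end of this process, $\sigma$ is attached to the far end of the truncated triangle on the preceding boundary interval.

(1) Slide at every marked point of $\beta$. We obtain the original triangulation with the new flags. The only difference from the pullback under $T_w$ of a standard seed is that the inner flags of the boundary chains are rescaled by frozen monomials. So the variables of the two seeds agree up to frozen monomials, and their $\hat y$ agree by (R). These two properties are preserved by mutation [Fr].

(2) Perform the same slide with $w=s_i$; sliding does not require $w=w^*$. Since $s_iw_0s_i=w_0s_{i^*}s_i$ has length $\ell(w_0)-2$, we may choose the word of $s_iw_0$ to end in $i$. After the slide, the boundary chain ends with two steps of type $i$. Translated by $\delta^{-1}$, they are
$$x_i(-\chi_i(u))\,\alpha_i^\vee(b^-)^{-1}\bar s_i^{-1}U\ \longrightarrow\ U\ \longrightarrow\ \bar s_i\alpha_i^\vee(b^+)U,$$
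where $b^\pm$ are units of $\mathscr A$.

The corresponding vectors in $V_{\varpi_i}$ are $b^-(\chi_i(u),-1)$, $(1,0)$ and $(0,b^+)$ in the basis $v_{\varpi_i},\bar s_iv_{\varpi_i}$. Let $a^-,a,a^+$ be their pairings with the apex. Mutation at $a$ produces
$$(b^-a^++b^+a^-)/a=b^-b^+\chi_i(u).\qquad∎$$

## 5. An upper bound for $\mathscr U$

Fix a boundary interval $E$ and disjoint simple arcs from $E$ to the punctures. The fundamental group $\pi$ of the punctured surface, based on $E$, is free. It has a basis containing the corresponding loops around the punctures.

Therefore $X$ is the quotient by $G$ of the open subset of
$$G^a\times(G/U)^m\times\widetilde{\mathcal N}^n$$
on which the frozen variables are nonzero. Here $a+n$ is the rank of $\pi$ and $m$ is the number of marked points. The frame of $E$ identifies this open subset with $G\times X$. Coordinates of $A_p$ always refer to the chosen arc and to this frame.

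Replacing $\widetilde{\mathcal N}$ by $\mathcal N$ gives $Y$. It is irreducible, and it is affine because nonvanishing of the frozen variables forces the boundary points of $\operatorname{Spec}\mathcal O(G/U)$ to be avoided. The variety $X$ is quasi-affine.

The ring $\mathcal O(X)$ is factorial. Indeed, it is a localization of the invariants of the factorial ring $\mathcal O(G^{a+m+n}\times U^n)$ under $G\times U^{m+n}$, a connected group without nontrivial characters.

**Proposition 5.1.** $\mathscr U\subseteq\mathcal O(X)$.

*Proof.* Let $\mathbf x$ be the cluster of a good triangulation. Its variables are regular by Lemma 3.1(1). For a polygon $P$, the variety $X_P$ is affine, so by (Q2) the nonvanishing locus of any cluster is its torus. Generic triples glue uniquely when their edge variables match. Hence
$$\mathcal O(X)[\mathbf x^{-1}]=\mathbb C[\mathbf x^{\pm1}].$$

Let $x_k$ be mutable, with mutation $x_k'$. We construct a point $z_k\in X$ at which $x_k$ vanishes, while $x'_k$ and all other $x_j$ are regular and nonzero.

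Let $P$ be the triangle containing $x_k$, or the quadrilateral around the edge containing $x_k$. In the torus of the mutated seed of $P$, choose a zero of the exchange binomial. At most one pair of sides of $P$ is identified in $S$, since $S$ has boundary. Rescaling one flag makes the variables on such a pair agree. Extend to the other triangles using points of their tori. This gives $z_k$. The variable $x_k'$ of $S$ differs from that of $P$ by a monomial in side variables, so it is regular and nonzero at $z_k$.

The points $z_k$ show that a Laurent monomial in $\mathbf x$ that is regular on $X$ has nonnegative exponents in the mutable variables. Every factor of $x_k$ in $\mathcal O(X)$ is such a monomial, up to a scalar. So $x_k$ is prime.

An element of $\mathscr U$ can have poles only along the prime divisors $\{x_k=0\}$. It is Laurent in the mutated cluster, hence regular at the point $z_k$ of that divisor. So it has no poles. ∎

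Put $R=\bigcap_{w\in W^n}w^*\mathcal O(X)$. By (Q1c) and Proposition 5.1,
$$\mathscr A\subseteq\mathscr U\subseteq R.\tag{5.1}$$
To my knowledge, the idea of intersecting Weyl translates goes back to [GS1]. The next argument follows the proof by Ginzburg and Riche [GR] that $\mathcal O(T^*(G/U))$ is finitely generated.

**Proposition 5.2.** *We have $R_0=\mathcal O(Y)$, and $R$ is generated over $R_0$ by the $W^n$-translates of the coordinates of the $A_p$.*

*Proof.* The potential $\mathcal W_{p,i}$ has weight $-\alpha_i$ at $p$. A reflection multiplies a homogeneous function by a power of a potential and reflects its weight. So for $f$ of weight $\lambda$,
$$w^*f=\pm\mathcal W^{\lambda-w^{-1}\lambda}f,$$
where the exponent is expanded in simple roots.

If $\lambda$ is dominant, the exponents are nonnegative, so $\mathcal O(X)_\lambda\subset R$. Every homogeneous element of $R$ is a translate of one of dominant weight. Finally, by (Q4), for dominant $\lambda$ the space $\mathcal O(X)_\lambda$ is spanned over $\mathcal O(Y)$ by products of coordinates of the $A_p$. ∎

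## 6. The part of weight zero

We use the Wilson lines of [IOS]. For a path from $E$ to a boundary interval $E'$, the *Wilson line* is the frame of the transported pair of $E'$, expressed in the frame of $E$. Wilson lines multiply under concatenation. By the description of $Y$ in §5, their matrix coefficients and the inverses of the frozen variables generate $R_0$.

Suppose there are at least two marked points. Then the groupoid of these paths is generated by simple paths between distinct intervals. To see this, fix one such path $\gamma_0$ and simple generators $\gamma$ of $\pi$ disjoint from it. One of the two concatenations $\gamma^{\pm1}\gamma_0$ is simple. For a simple path between distinct intervals, both flags of $E'$ are visible from $E$.

Define
$$Y^\circ=\bigcup\ \{f\ne0\},\quad\text{over all nonzero }f\in\mathscr A_0\text{ with }R_0\subseteq\mathscr A_0[f^{-1}].$$
This open set is stable under rescaling of flags and under the $T_w$ of Lemma 4.1. It is nonempty: take $f=\prod_{w\in W^n}w^*\big(\prod_kx_k\big)$.

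For a field $K$, a point of $Y^\circ(K)$ is determined among all points of $Y(K)$ by its restriction to $\mathscr A_0$.

**Proposition 6.1.** *If $S$ is not a punctured monogon, then $Y^\circ=Y$.*

*Proof.* Fix $y\in Y(\mathbb C)$, and let $\mathcal O$ be the localization of $\mathscr A_0$ at $y$. We must show that the Wilson lines lie in $G(\mathcal O)$. By Lemma 3.2(2), visible boundary flags have coordinates in $\mathcal O$. If there are at least two marked points, (F) finishes the proof.

Otherwise $S$ has one marked point and positive genus, so $\pi$ is generated by nonseparating simple loops. Take such a loop and call its monodromy $c$. Push the loop into the interior, keeping a short tail to $E$. Join its other side to the marked point by a disjoint arc.

A thin neighbourhood of this graph and $E$ is an embedded annulus $\Sigma$. Its outer boundary has two marked points and contains $E=(A_0,A_1)$. Its inner boundary has one marked point, with flag $C$. After inverting $c$ if necessary, the next outer flag is $A_2=cA_0$.

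Both $C$ and $cC$ are visible from $E$, so they have coordinates in $\mathcal O$. Choose $w\in W$ so that $C$ and $A'=(A_0,A_1)_w$ are generic at $y$. By (F), the frame $g$ of $(C,A')$ lies in $G(\mathcal O)$.

The triangle $(C,A_0,cA_0)$ is embedded in $\Sigma$. The outer boundary has an even number of marked points, so Lemma 4.1(1) applies in $\Sigma$ to our $w$. It shows that each cluster variable of the triple $(C,A',cA')$ is a Laurent monomial in a cluster of $\Sigma$. By Lemma 3.1(1), this function is regular wherever $E$ is generic. By Lemma 3.1(3), it pulls back into $\mathscr A_0$.

Now apply Lemma 3.2(2) with base $(C,A')$ and apex $cA'$. It shows that $cA'$ has coordinates in $\mathcal O$. The pair $(cC,cA')$ has the same $\Delta_i$ as $(C,A')$, so by (F) its frame $cg$ lies in $G(\mathcal O)$. Hence $c\in G(\mathcal O)$. ∎

Let $K\supset\mathbb C$ be an algebraically closed field with a nonarchimedean absolute value that is trivial on $\mathbb C$. From now on $\mathcal O$ denotes its valuation ring. Call $y\in Y(K)$ *bounded* if $y(\mathscr A_0)\subseteq\mathcal O$.

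**Proposition 6.2.** *For any $S$, if $y\in Y^\circ(K)$ is bounded, then $y(R_0)\subseteq\mathcal O$.*

*Proof.* The frozen variables take unit values at $y$. By Lemma 3.2(1), visible boundary flags have coordinates in $\mathcal O$. If there are at least two marked points, (F) finishes the proof.

Suppose there is one marked point. In the frame of $E$, the point $y$ is a representation $\rho:\pi\to G(K)$ with unipotent puncture monodromies and with $\delta=\bar w_0hu$ as in (4.1). Here $h\in H(\mathcal O)$. The bounded points of $Y^\circ(K)$ are preserved by $T_w^{\pm1}$ for $w\in W^*$, and by conjugation by $H(\mathcal O)$.

Let $J$ be a $*$-orbit, so that $J$ has type $A_1$, $A_1\times A_1$ or $A_2$. Let $LN\supseteq B$ be the corresponding parabolic subgroup, with Levi factor $L$ and unipotent radical $N$. Write $u=u_Ju'$ with $u_J\in U\cap L$ and $u'\in N$. Put
$$\omega=\bar w_J^{-1}\bar w_0,\qquad M_0=\bar w_0hu_J\omega^{-1}\in\bar w_J(B\cap L).$$
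Then $M_0B=w_JB$ and $M_0w_0B=\delta w_JB$. So the frame of the pair produced by $T_{w_J}$ lies in $M_0H(\mathcal O)$.

**Step 1: $u_J\in U(\mathcal O)$.** For type $A_1\times A_1$, this is Lemma 4.1(2).

In the other cases $L'=[L,L]$ is $SL_2$ or $SL_3$. The element $w_Jw_0$ fixes every simple root of $L$, so its standard lift $\omega$ centralizes $L'$. Write $M_0=Mz$, with $z\in H(\mathcal O)$ central in $L$ and
$$M=\bar w_Jh_1u_J\in L',\qquad h_1\in H(\mathcal O).$$
Then
$$\delta=M\,(z\omega)\,u'.\tag{6.1}$$
We will show that the eigenvalues of $M$ are units.

Let $Z\subset L'$ be the Zariski closure of $\langle M\rangle$. It is commutative, so $Z=Z_s\times Z_u$ with $Z_s$ diagonalizable and $Z_u$ unipotent. For $l\in Z$ we have
$$l^{-1}\delta l=\bar w_0hu_J\,(l^{-1}u'l).$$
Thus $l^{-1}\rho l$ is a point $y^l\in Y(K)$, with the same $h$, $u_J$ and $M$ as $y$. Moreover, $T_{w_J}y^l$ equals $y^{lM}$ up to conjugation by $H(\mathcal O)$. So $y^{M^k}$ is bounded for every $k\in\mathbb Z$.

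Let $Z_1\subseteq Z_s$ be the common kernel of the characters $\psi$ with $|\psi(M)|=1$. We claim that a regular function on $Z$ that is bounded on $\langle M\rangle$ is $Z_1$-invariant.

Such functions form a subspace that is stable under translation by $M$. The generalized eigenspaces of this translation are the spaces $\psi\cdot K[Z_u]$, with distinct eigenvalues $\psi(M)$. If the subspace meets one of them, it contains an eigenvector $F$. Then $F(M^k)=\psi(M)^kF(1)$, and $F(1)\ne0$ by density. Boundedness forces $|\psi(M)|=1$. This proves the claim.

Apply the claim to $l\mapsto f(y^l)$ for $f\in\mathscr A_0$. For $l\in Z_1$, the points $y^l$ and $y$ agree on $\mathscr A_0$. Since $y\in Y^\circ$, they are equal. So $\rho(\pi)$ centralizes $Z_1$.

Suppose $Z_1\ne1$. In a faithful representation of $G$, choose a nonzero $Z_1$-weight space $V'$ of nontrivial weight. It is stable under $\rho(\pi)$, $M$ and $z\omega$, and hence under $u'$ by (6.1). Compare determinants on $V'$:

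* $|\det\delta|=1$, because the boundary loop is a product of commutators and puncture loops.
* $\det u'=1$, because $u'$ is unipotent.
* $|\det(z\omega)|=1$, because $z\omega\in G(\mathcal O)$.
* $|\det M|\ne1$, because by the definition of $Z_1$ all eigenvalues of $M$ on $V'$ have the same absolute value, and this value is not $1$.

This contradicts (6.1). So $Z_1=1$, the eigenvalues of $M$ are units, and $\operatorname{tr}M\in\mathcal O$.

In $SL_2$, the trace of $M$ is a unit times the off-diagonal entry of $u_J$. In $SL_3$, it is a unit times $(u_J)_{13}$ plus a unit, while $(u_J)_{12}$ and $(u_J)_{23}$ lie in $\mathcal O$ by Lemma 4.1(2). This proves Step 1.

**Step 2: $\delta\in G(\mathcal O)$.** By Step 1, at every bounded point of $Y^\circ(K)$, each $T_{w_J}$ changes the frame by an element of $G(\mathcal O)$. Write $w_0$ as a length-additive product of elements $w_J$ and apply these moves in turn.

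The final pair has the same underlying Borel subgroups as $(A_1,A_2)$. So its frame is $\delta t$ for some $t\in H(K)$, and $\delta t\in G(\mathcal O)$. The $H$-component of $\bar w_0^{-1}\delta t\in B(\mathcal O)$ is $ht$. Hence $t\in H(\mathcal O)$ and $\delta\in G(\mathcal O)$.

**Step 3: $\rho(\pi)\subseteq G(\mathcal O)$.** Let $\gamma$ be the monodromy of a simple loop based on $E$. After inverting the loop if necessary, we can slide its terminal point along $E$ to the end carrying $A_1$ without crossing its initial point. So $\gamma A_1$ is visible.

Applying the boundary Dehn twist shows that $\delta\gamma\delta^{-1}A_1=\delta\gamma A_0$ is also visible. By Step 2, both $\gamma A_0$ and $\gamma A_1$ have coordinates in $\mathcal O$. By (F), $\gamma\in G(\mathcal O)$. Simple loops generate $\pi$, so the proof is complete. ∎

## 7. Proofs for arbitrary $G$

**Proof of Theorem 1.** The ring $\mathscr U$ is an intersection of Laurent polynomial rings. It is therefore an intersection of discrete valuation rings of $\mathbb C(X)$, each containing $\mathscr A$. In particular it is normal.

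Extend one of these valuations to an algebraic closure $K$ of $\mathbb C(X)$. The inclusion $R_0\subset K$ is a bounded point, and it lies in $Y^\circ(K)$ because $Y^\circ\neq\emptyset$. Proposition 6.2 shows that $R_0$ lies in the valuation ring. Thus $R_0\subseteq\mathscr U$.

Each $A_p$ is visible from $E$. By Lemma 3.2(1), its coordinates are integral over $\mathscr A$, so they lie in $\mathscr U$. The same holds for their $W^n$-translates. Proposition 5.2 gives $R\subseteq\mathscr U$, and (5.1) gives equality. ∎

**Proof of Theorem 2(1).** By Proposition 6.1, $Y^\circ=Y$. We first prove the following claim. Let $\mathcal V\supset\mathbb C$ be a valuation ring of finite rank, and let $y:R_0\to\operatorname{Frac}\mathcal V$ be a $\mathbb C$-algebra homomorphism with $y(\mathscr A_0)\subseteq\mathcal V$. Then $y(R_0)\subseteq\mathcal V$.

We use induction on the rank; rank zero is trivial. Let $\mathfrak p$ be the height one prime of $\mathcal V$. Proposition 6.2, applied after passing to an algebraic closure, gives $y(R_0)\subseteq\mathcal V_{\mathfrak p}$. Reduce modulo $\mathfrak p\mathcal V_{\mathfrak p}=\mathfrak p$ and apply the induction hypothesis to $\mathcal V/\mathfrak p$. This proves the claim.

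Every valuation ring of $\mathbb C(Y)$ containing $\mathscr A_0$ has finite rank, and so contains $R_0$. Hence $R_0$ is integral over $\mathscr A_0$.

By lying over, each maximal ideal $\mathfrak m$ of $\mathscr A_0$ comes from a point of $Y=Y^\circ$. So $R_0\subseteq(\mathscr A_0)_{\mathfrak m}$ for all $\mathfrak m$, and therefore $R_0=\mathscr A_0$. ∎

**Proof of Theorem 2(2).** By part (1) and the proof of Theorem 1, $\mathscr U$ has finitely many generators, all integral over $\mathscr A$. By the Artin–Tate lemma, $\mathscr A$ is finitely generated. Since $\mathscr U$ is normal and has the same fraction field, it is the normalization of $\mathscr A$. ∎

## 8. Classical groups

We prove Theorem 2(3). We know that $R_0\subseteq\mathscr A$ and that $\mathscr A$ is $W^n$-stable. So it suffices to show that $\xi(A_p)\in\mathscr A$ for every $\xi\in V_{\varpi_k}^*$ and every $k$.

Call a weight vector $\xi\in V_{\varpi_k}^*$ a *cluster form* if $\xi(C)$, computed in the frame of the base of a triangle with apex $C$, is a cluster variable of that triangle times a Laurent monomial in the base variables. Let $\Xi$ be the span of the vectors $\bar w\xi$, for $w\in W^*$ and $\xi$ a cluster form.

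**It suffices to show that $\Xi=V^*_{\varpi_k}$.** For a cluster form $\xi$, Lemma 3.1 gives $\xi(A_p)\in\mathscr A$. Let $g_w\in G(R_0)$ be the frame of the pair that $T_w$ puts on $E$. Lemma 4.1 gives $(g_w\xi)(A_p)\in\mathscr A$ for $w\in W^*$.

We have $g_wB=wB$. Since the new chain passes through $A_1$, we also have $g_ww^{-1}w_0B=w_0B$. Thus $g_w=u^-\bar wh_w$ with $u^-\in U^-(R_0)$. So, up to a unit, $g_w\xi$ equals $\bar w\xi$ plus terms of lower weight with coefficients in $R_0$. If the $\bar w\xi$ span $V^*_{\varpi_k}$, induction on weights finishes the proof.

**A supply of cluster forms.** All extremal weight vectors are cluster forms, as we saw in Lemma 3.2. This settles the minuscule representations, which include type $A$ and the spin representations.

For more forms, use the seed with apex $A_1$ and base $(C,A_0)$. Suppose that $\kappa$ is dominant, that $\kappa^*$ does not involve $\varpi_k$, and that
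$$\nu=\varpi_k-\kappa^*\in W\varpi_j.$$
By (2.1) there is a cluster variable given by an invariant trilinear form $\phi$ on $V_{\varpi_k}\otimes V_\kappa\otimes V_{\varpi_j^*}$. It yields the nonzero cluster form
$$\xi=\phi(\,\cdot\,,v_\kappa,\bar w_0v_{\varpi_j^*}),\qquad\text{of weight }\kappa-\varpi_j.\tag{8.1}$$
This vector is fixed by the $SL_2$ of every node outside the supports of $\kappa$ and $\varpi_j$.

Let $r$ be the rank of $G$. Use the standard coordinates $\epsilon_l$ on weights and the standard basis $e_{\pm1},\dots,e_{\pm r}$ of the vector representation, together with $e_0$ in type $B$. Put $\varpi_0=0$.

**Type $C_r$.** The space $V_{\varpi_k}^*$ is a quotient of $\Lambda^k\mathbb C^{2r}$. Up to sign, each basis monomial is a Weyl translate of
$$e_1\wedge\dots\wedge e_c\wedge e_{-1}\wedge\dots\wedge e_{-(k-c)},\qquad0\le c\le k/2.$$
Take $\kappa=\varpi_c$ and $j=k-c$. The space of invariant trilinear forms has dimension at most the multiplicity of $\nu$ in $V_{\varpi_j}$, which is one. The wedge product gives such a form. So the image of the displayed monomial is a multiple of (8.1), and $\Xi=V_{\varpi_k}^*$.

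**Types $B_r$ and $D_r$.** Here $V_{\varpi_k}^*$ is the $k$-th exterior power of the vector representation, with $k\le r-1$ in type $B$ and $k\le r-2$ in type $D$. In type $B$ we have $W^*=W$. In type $D$, the group $W^*$ contains the stabilizer of $\{\pm\epsilon_r\}$, and in particular all even sign changes.

We first show that $\Xi$ is spanned by basis monomials. Fix a weight, and let $D\subseteq\{1,\dots,r\}$ be the set of its zero coordinates. The monomials of this weight are indexed by the subsets $Q\subseteq D$ of one fixed size, where $Q$ records the factors $e_l\wedge e_{-l}$.

Sign changes supported on $D$ act diagonally on these monomials. Up to a sign independent of $Q$, they act through the product of the signs indexed by $Q$. In type $B$ these characters are distinct. In type $D$ they remain distinct on even sign changes, because $2|Q|\le|D|-2$ excludes complementary subsets. So $\Xi$ is spanned by monomials.

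Now take $\kappa=\varpi_c+\varpi_r$ with $0\le c<k$. All coordinates of $\nu$ are $\pm\frac12$, so (8.1) applies with $j$ a spin node.

*In type $B$,* the form $\xi$ has weight $\varpi_c$. Every non-extremal weight is conjugate to such a weight, and its stabilizer permutes its monomials transitively. Hence $\Xi$ is the whole space.

*In type $D$,* the form $\xi$ has weight $\varpi_c$ if $j=r$, and $\varpi_c+\epsilon_r$ if $j=r-1$. The number of nonzero coordinates of a weight has the parity of $k$, so the first case occurs exactly when $k-c$ is even.

* In the first case, $\xi$ is fixed by the $SL_{r-c}$ of the nodes $c+1,\dots,r-1$. So every monomial of weight $\varpi_c$ occurs in $\xi$, and therefore lies in $\Xi$.
* In the second case, the permutations of $c+1,\dots,r-1$ lie in $W^*$ and act transitively on the monomials of weight $\varpi_c+\epsilon_r$. So all of these monomials lie in $\Xi$.

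Every non-extremal weight is $W^*$-conjugate to one of these two kinds. Hence $\Xi=V^*_{\varpi_k}$ in type $D$ as well. This completes the proof of Theorem 2. ∎
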